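\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\Lin}{\mathsf{L}}
\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\z}{\mathsf{z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\CRING}{\mathsf{CRING}}
\newcommand{\SCH}{\mathsf{SCH}}
\newcommand{\MOD}{\mathsf{MOD}}
\newcommand{\QCOH}{\mathsf{QCOH}}
\newcommand{\DBUN}{\mathsf{DBUN}}

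\title{Differential Bundles, Modules, and the Image of the Lift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cruttwell and Lemay proved that the categories of differential bundles in
commutative rings, affine schemes, and schemes are equivalent, respectively, to
the category of modules, its opposite, and the opposite of the category of
quasicoherent sheaves. In this paper, we derive all three equivalences from one
observation. In each setting, a differential bundle over a ring $R$ gives an
$R$-algebra $B$ and a morphism $\lambda: B \to B[\e]$ whose image is $R + L\e$,
where $L$ is the module of solutions of $\lambda(m) = m\e$. For rings, the
universality axiom makes $\lambda$ injective, so $B$ is the square-zero extension
of $R$ by $L$. For schemes, the same axiom says that $B$ is the symmetric algebra
on $L$.
\end{abstract}

\tableofcontents

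\section{Introduction}

Why should a differential bundle be a module? Tangent categories, due to
Rosick\'y \cite{Ros} and to Cockett and Cruttwell \cite{CC14}, axiomatize the
tangent bundle functor, and differential bundles \cite{CC18} are their version of
vector bundles. The definition mentions no scalars. In their place there is a map
$\lambda: E \to \T(E)$, the lift, which satisfies some equations and a universal
property. Nevertheless, Cruttwell and Lemay \cite{CL} showed that in the tangent
categories of algebra and algebraic geometry, the lift encodes exactly a module
structure. We give a short proof of their results:
\begin{itemize}
\item Theorem \ref{thm:ring}: In commutative rings, the differential bundles over
$R$ form a category equivalent to that of $R$-modules.
\item Theorem \ref{thm:scheme}: In schemes, the differential bundles over $A$ form
a category equivalent to the \emph{opposite} of that of quasicoherent sheaves
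on $A$.
\item Corollary \ref{cor:affine}: In affine schemes, the differential bundles over
$\Spec(R)$ form a category equivalent to the \emph{opposite} of that of
$R$-modules.
\end{itemize}
In each case we also obtain the equivalence in which the base is allowed to vary.

The idea is that the covariant and contravariant results concern the same
algebraic object. In rings, a lift is a ring morphism $B \to B[\e]$. In affine
schemes, it is a tangent vector of $\Spec(B)$ with coordinates in $B$, which is
again a ring morphism $B \to B[\e]$, subject to the same equations. A two-line
calculation finds the image of such a morphism (Lemma \ref{lem:image}), and each
classification follows by applying the universal property once. The morphisms are
also treated together (Lemma \ref{lem:maps}).

There are two earlier proofs to compare with. The original one \cite{CL} rests on
MacAdam's characterization of differential bundles \cite{Mac}. It handles rings
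and affine schemes by separate computations, the latter on generators of the
tangent algebra and its iterate, and then sketches the passage to schemes using
retracts and gluing. The shortest one we know is due to Ching \cite{Chi}. He
constructs limits of differential bundles in any tangent category, and proves that
every differential bundle is the limit $A \times_{\T(A)} \T(E) \times_E A$.
Evaluating this limit in each example identifies the bundles
\cite[Examples 16, 23, and 24]{Chi}, though he notes that his method does not
completely classify their morphisms. The proof below starts from the axioms and
includes the morphisms. It does not use either characterization theorem, form
limits of bundles, or glue bundles, and K\"ahler differentials occur only in the
definition of the tangent functor. In another direction, Lanfranchi \cite{Lan}
extends the affine result to algebras over an operad.

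Several of our ingredients are borrowed. The constructions from modules to bundles
are those of \cite{CL}. So is the operator $D$ of Lemma \ref{lem:image}, which is
shown there to be idempotent for rings, and whose image is the module used there
for affine schemes. Studying a lift on its own is MacAdam's idea
\cite{Mac,MacThesis}. Lemma \ref{lem:univ}, which we reprove, is also his, and is
the central step of Ching's theorem. The adjunction between the two tangent
structures comes from \cite[Proposition 5.17]{CC14} and is pointed out in
\cite{CL}. Reading a lift as multiplication by $\e$ is in the spirit of synthetic
differential geometry \cite{Kock}. What appears to be new is the use of the
adjunction to make the two problems one, and their solution through the image of
the lift.

\paragraph{Outline:} Section \ref{sec:background} recalls differential bundles and
the three tangent categories. Section \ref{sec:common} contains the part of the
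proof that is common to all three. Section \ref{sec:ring} finishes the proof for
rings, and Section \ref{sec:scheme} does so for affine schemes and schemes.
Section \ref{sec:future} raises two questions.

\paragraph{Conventions:} Rings are commutative and unital, and $g \circ f$ means
$f$ followed by $g$. Pullback projections are written $\pi_j$ and pairings
$\langle -,- \rangle$. From algebraic geometry we use only standard facts
\cite{Stacks}: the universal properties of $\Omega$, $\Sym$, and relative $\Spec$;
that affine morphisms are separated, include the closed immersions, and are stable
under composition and base change; that a section of a separated morphism is a
closed immersion; and that an affine morphism $\q: E \to A$ is the relative
$\Spec$ of the quasicoherent algebra $\q_*\mathcal{O}_E$.

\section{Background}\label{sec:background}

\subsection{Tangent Categories and Differential Bundles}

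A \textbf{tangent category} \cite[Definition 2.3]{CC14} is a category $\X$ with an
endofunctor $\T$ and natural transformations $\p: \T \to 1$, $0: 1 \to \T$,
$+: \T_2 \to \T$, $\ell: \T \to \T^2$, and $\mathsf{c}: \T^2 \to \T^2$, subject to
axioms that we will not need. Here $\T_2(X)$ is the pullback of two copies of
$\p_X$.

\begin{definition}\cite[Definition 2.3]{CC18}
A \textbf{differential bundle} over $A$ consists of a projection $\q: E \to A$, a
sum $\sigma: E_2 \to E$, a zero $\z: A \to E$, and a lift $\lambda: E \to \T(E)$,
where $E_n$ is the pullback of $n$ copies of $\q$, such that:
\begin{enumerate}[{[DB.1]}]
\item Each $E_n$ exists and is preserved by every $\T^m$, and $(\q,\sigma,\z)$ is
a commutative monoid in $\X/A$;
\item $\T(\q) \circ \lambda = 0_A \circ \q$, \
$\lambda \circ \z = \T(\z) \circ 0_A$, \ and \
$\lambda \circ \sigma =
\T(\sigma) \circ \langle \lambda \circ \pi_1, \lambda \circ \pi_2 \rangle$;
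\item $\p_E \circ \lambda = \z \circ \q$, \
$\lambda \circ \z = 0_E \circ \z$, \ and \
$\lambda \circ \sigma =
+_E \circ \langle \lambda \circ \pi_1, \lambda \circ \pi_2 \rangle$;
\item $\ell_E \circ \lambda = \T(\lambda) \circ \lambda$;
\item For
$\mu = \T(\sigma) \circ \langle \lambda \circ \pi_1, 0_E \circ \pi_2 \rangle$, the
following square is a pullback preserved by every $\T^m$:
\[ \xymatrix{ E_2 \ar[r]^-{\mu} \ar[d]_-{\q \circ \pi_1} & \T(E) \ar[d]^-{\T(\q)} \\
A \ar[r]_-{0_A} & \T(A) } \]
\end{enumerate}
A \textbf{differential bundle morphism} is a pair of maps $f: E \to E'$ and
$g: A \to A'$ with $\q' \circ f = g \circ \q$ and
$\lambda' \circ f = \T(f) \circ \lambda$. We write $\DBUN[\X]$ for the resulting
category, and $\DBUN[\X]_A$ for the subcategory of bundles over $A$ and morphisms
with $g = 1_A$.
\end{definition}

If $f$ and $g$ are invertible, their inverses clearly form a morphism too. Every
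morphism satisfies $f \circ \z = \z' \circ g$, since $\q$ is a split epimorphism
and
$f \circ \z \circ \q = f \circ \p_E \circ \lambda
= \p_{E'} \circ \lambda' \circ f = \z' \circ g \circ \q$.

\begin{lemma}\label{lem:univ} (Compare \cite[Proposition 6]{Mac}.)
In any differential bundle:
\begin{enumerate}[(i)]
\item $\p_E \circ \mu = \pi_2$.
\item If $t: Y \to \T(E)$ and $a: Y \to A$ satisfy $\T(\q) \circ t = 0_A \circ a$
and $\p_E \circ t = \z \circ a$, then $t = \lambda \circ x$ for a unique
$x: Y \to E$, and $\q \circ x = a$. In particular, $\lambda$ is monic.
\end{enumerate}
\end{lemma}
\begin{proof}
Naturality of $\p$ and the unit law for $\sigma$ give
$\p_E \circ \mu = \sigma \circ \langle \z \circ \q \circ \pi_1, \pi_2 \rangle
= \pi_2$. Since $0_E \circ \z \circ \q = \T(\z) \circ \T(\q) \circ \lambda$, the
unit law for $\T(\sigma)$ gives
$\mu \circ \langle 1_E, \z \circ \q \rangle = \lambda$.

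By [DB.5], $t = \mu \circ \langle x,y \rangle$ for a unique pair $x,y$ over $a$.
Applying $\p_E$ gives $y = \z \circ a$, so $t = \lambda \circ x$. Any $x'$ with
$\lambda \circ x' = t$ lies over $\q \circ \p_E \circ t = a$, so
$t = \mu \circ \langle x', \z \circ a \rangle$ and $x' = x$. Finally, every map
$\lambda \circ x$ satisfies the hypotheses with $a = \q \circ x$, so $\lambda$ is
monic.
\end{proof}

It follows from [DB.3] that $\q$ and $\lambda$ determine $\z$ and $\sigma$. Hence
an isomorphism of differential bundles preserves all four maps.

\subsection{Tangent Categories of Rings and (Affine) Schemes}\label{sec:points}

In the category $\CRING$ of rings, $\T(B) = B[\e]$ with $\e^2 = 0$, and
$\T(f) = f[\e]$ applies $f$ to both coefficients. Thus $\T^2(B) = B[\e][\e']$, and
$\T_2(B) = B[\e_1,\e_2]$ with $\e_i\e_j = 0$. The map $0$ is the inclusion, and the
other maps we need are the $B$-algebra morphisms
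\begin{equation}\label{eq:structure}
\p: \e \mapsto 0, \qquad\quad +: \e_1,\e_2 \mapsto \e, \qquad\quad
\ell: \e \mapsto \e\e'.
\end{equation}

In the category $\SCH$ of schemes, $\T(X) = \Spec(\Sym(\Omega_X))$, so $\p_X$ is an
affine morphism. We identify $\CRING^{op}$ with the full subcategory of affine
schemes, which is closed under $\T$ and pullbacks. Write
$X(S) = \Hom(\Spec(S),X)$ for the set of \textbf{$S$-points} of $X$. The universal
property of $\Omega_X$ gives
\begin{equation}\label{eq:points}
\T(X)(S) = X(S[\e]),
\end{equation}
naturally in $X$ and $S$. For $X = \Spec(B)$, a morphism
$x: \Sym_B(\Omega_B) \to S$ corresponds to $b \mapsto x(b) + x(\mathsf{d}b)\e$.
Under (\ref{eq:points}), the structure maps of \cite[Section 4]{CL} are those
induced by $S \subseteq S[\e]$ and by (\ref{eq:structure}); see also
\cite{Gar,Voo}.

Rings can be described in the same language. For a ring $X$, put
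$X(S) = X \otimes S$, allowing only those rings $S$ whose additive group is free
of finite rank. Then (\ref{eq:points}) and the description of the structure maps
hold again.

In all three categories, pullbacks exist, and both equations and pullback squares
can be tested on points. For schemes this is the Yoneda lemma. For rings it holds
because $X \otimes S$ is additively a finite power of $X$, and $X(\mathbb{Z}) = X$.
By (\ref{eq:points}), $\T$ therefore preserves all pullbacks.

\subsection{Categories of Modules}

The category $\MOD$ has as objects the pairs $(R,M)$ of a ring and a module over
it. A map $(g,\varphi): (R,M) \to (R',M')$ is a ring morphism $g$ and an additive
map $\varphi$ with $\varphi(rm) = g(r)\varphi(m)$. Fixing $R$ and $g = 1_R$ gives
the category $\MOD_R$ of $R$-modules.

The category $\QCOH^{op}$ has as objects the pairs $(A,M)$ of a scheme and a
quasicoherent sheaf on it. A map $(g,\varphi): (A,M) \to (A',M')$ is a scheme
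morphism $g: A \to A'$ and an $\mathcal{O}_A$-linear map $\varphi: g^*M' \to M$.
Fixing $A$ and $g = 1_A$ gives the opposite of the category $\QCOH_A$ of
quasicoherent sheaves on $A$. The pairs with $A$ affine form a full subcategory
equivalent to $\MOD^{op}$.

\section{Modules and Lifts}\label{sec:common}

In this section, we turn modules into differential bundles, and then extract a
module from any ring with a lift. Both steps serve all three tangent categories.

\subsection{From Modules to Differential Bundles}

For a module $M$ over a ring $A$, let $\V(M) = A \ltimes M$ be the ring
$A \oplus M$ in which $M^2 = 0$. For a quasicoherent sheaf $M$ on a scheme $A$, let
$\V(M) = \Spec(\Sym(M))$. In either case an $S$-point of $\V(M)$ is a pair $(a,v)$,
where $a \in A(S)$ and $v$ belongs to the $S$-module
\[ M_S(a) = M \otimes S \quad \text{(for rings)}, \qquad\quad
M_S(a) = \Hom_S(a^*M,S) \quad \text{(for schemes)}. \]
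Ring morphisms $S \to S'$ act semilinearly on $v$. We keep the same name for a
point and its image under an inclusion such as $S \subseteq S[\e]$. Then
\begin{equation}\label{eq:fibre}
M_{S[\e]}(a) = M_S(a) \oplus \e M_S(a) \qquad \text{for } a \in A(S).
\end{equation}
Define
\[ \q(a,v) = a, \qquad \z(a) = (a,0), \qquad
\sigma\big((a,v),(a,w)\big) = (a,v+w), \qquad \lambda(a,v) = (a,\e v). \]
For schemes, these formulas are natural in $S$ and so define morphisms. For rings,
the case $S = \mathbb{Z}$ gives ring morphisms, which induce the other cases.

\begin{lemma}\label{lem:V}
These maps make $\V(M)$ a differential bundle over $A$, and $\V$ gives functors
$\MOD \to \DBUN[\CRING]$ and $\QCOH^{op} \to \DBUN[\SCH]$.
\end{lemma}
\begin{proof}
We work on points, where $\T(\q)$, $\T(\z)$, $\T(\sigma)$, and $\T(\lambda)$ are
given by the same formulas with $S[\e]$ in place of $S$. Preservation of pullbacks
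is automatic.

Axiom [DB.1] holds because $M_S(a)$ is an Abelian group. Axiom [DB.2] says that
$(a,\e v)$ lies over $a$, that $\e 0 = 0$, and that $\e(v+w) = \e v + \e w$. For
[DB.3], setting $\e = 0$ in $(a,\e v)$ gives $(a,0)$, and $\lambda(a,0) = (a,0)$.
Moreover, $(a,\e v)$ and $(a,\e w)$ together form the point $(a,\e_1 v + \e_2 w)$
of $\T_2(\V(M))$, which $+$ sends to $(a,\e(v+w))$. Both sides of [DB.4] send
$(a,v)$ to $(a,\e\e' v)$. Lastly, $\mu\big((a,v),(a,w)\big) = (a,w + \e v)$, so
[DB.5] is (\ref{eq:fibre}).

A map $(g,\varphi)$ induces a map $\V(M) \to \V(M')$ over $g$, given by
$g \oplus \varphi$ for rings and by $(a,v) \mapsto (g \circ a, v \circ a^*\varphi)$
for schemes. It is linear in $v$ and natural in $S$, so it commutes with
multiplication by $\e$.
\end{proof}

\subsection{From Lifts to Modules}

\begin{definition}\label{def:lift}
Let $R \subseteq B$ be a subring and $\pi: B \to R$ a ring retraction. A
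\textbf{lift} on $(B,\pi)$ is a ring morphism $\lambda: B \to B[\e]$ such that
\[ \lambda(r) = r \ \text{ for } r \in R, \qquad \p \circ \lambda = \pi, \qquad
\ell \circ \lambda = \lambda[\e'] \circ \lambda. \]
The \textbf{linear elements} of $B$ form the $R$-submodule
$\Lin(B) = \{ m \in B \mid \lambda(m) = m\e \}$. A ring morphism $f: B \to B'$
\textbf{preserves lifts} if $\lambda' \circ f = f[\e] \circ \lambda$.
\end{definition}

\begin{lemma}\label{lem:image}
The image of a lift is the subring $R + \Lin(B)\e$ of $B[\e]$.
\end{lemma}
\begin{proof}
Write $\lambda(b) = \pi(b) + D(b)\e$. The third equation reads
\[ \pi(b) + D(b)\e\e' = \pi(b) + \lambda(D(b))\e', \]
so $D(b)$ is linear. Conversely, $r + m\e = \lambda(r+m)$ for $r \in R$ and
$m \in \Lin(B)$.
\end{proof}

For an $R$-module $M$, both $R \ltimes M$ and $\Sym_R(M)$ are graded rings
generated by $R$ in degree $0$ and $M$ in degree $1$. Each carries the
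\textbf{standard lift}, which fixes $R$ and sends $m \in M$ to $m\e$.

\begin{lemma}\label{lem:maps}
Let $B$ be $R \ltimes M$ or $\Sym_R(M)$, and let $B'$ be $R' \ltimes M'$ or
$\Sym_{R'}(M')$, with the standard lifts. A ring morphism $f: B \to B'$ with
$f(R) \subseteq R'$ preserves lifts if and only if $f(M) \subseteq M'$.
\end{lemma}
\begin{proof}
Since $\e^2 = 0$, an element $b = b_0 + b_1 + b_2 + \cdots$ of $B'$ has
$\lambda'(b) = b_0 + b_1\e$. This equals $b\e$ exactly when $b = b_1$, so
$\Lin(B') = M'$. The equation $\lambda' \circ f = f[\e] \circ \lambda$ can be
checked on generators. It holds on $R$, and on $m \in M$ it says that $f(m)$ is
linear.
\end{proof}

\section{Differential Bundles for Commutative Rings}\label{sec:ring}

For rings, all we need from the universal property is that the lift is injective.

\subsection{From Differential Bundles to Modules}

\begin{proposition}\label{prop:ring}
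Every differential bundle $\q: E \to R$ in $\CRING$ is isomorphic over $R$ to
$\V(\Lin(E))$, and $\Lin(E) = \ker(\q)$.
\end{proposition}
\begin{proof}
Identify $R$ with $\z(R)$. By [DB.3] and [DB.4], $\lambda$ is a lift on $(E,\q)$.
It is monic by Lemma \ref{lem:univ}, hence injective. By Lemma \ref{lem:image} it
is thus an isomorphism onto $R + \Lin(E)\e \cong R \ltimes \Lin(E)$, with inverse
$r + m\e \mapsto r + m$. In these coordinates $\lambda(r+m) = r + m\e$ and
$\q(r+m) = \p(\lambda(r+m)) = r$, which are the lift and projection of
$\V(\Lin(E))$.
\end{proof}

\subsection{Equivalence}

\begin{theorem}\label{thm:ring}
The functor $\V$ gives equivalences of categories
\[ \MOD \simeq \DBUN[\CRING] \qquad \text{and} \qquad
\MOD_R \simeq \DBUN[\CRING]_R \ \text{ for every ring } R. \]
\end{theorem}
\begin{proof}
Let $(f,g): \V(M) \to \V(M')$ be a differential bundle morphism. It preserves
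zeros, so $f$ restricts to $g$ on $R$. By Lemma \ref{lem:maps}, $f$ also restricts
to a map $\varphi: M \to M'$, and $\varphi(rm) = g(r)\varphi(m)$ because $f$ is
multiplicative. Hence $(f,g) = \V(g,\varphi)$ for a unique $\varphi$. So $\V$ is
fully faithful, and it is essentially surjective by Proposition \ref{prop:ring}.
Since $\V$ leaves $g$ unchanged and the isomorphism of that proposition lies over
$1_R$, the equivalence restricts to each base.
\end{proof}

\section{Differential Bundles for (Affine) Schemes}\label{sec:scheme}

In this section, we show that a differential bundle of schemes is locally a ring
with a lift, and that this ring is freely generated by its linear elements.

\subsection{From Differential Bundles to Lifts}

Fix a differential bundle $\q: E \to A$ in $\SCH$.

\begin{lemma}\label{lem:affine}
The projection $\q$ is an affine morphism.
\end{lemma}
\begin{proof}
The map $0_A$ is a section of the affine morphism $\p_A$, so it is a closed
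immersion. By [DB.5], its base change $\mu$ is affine. Hence
$\pi_2 = \p_E \circ \mu$ is affine, and $\q$ is the base change of $\pi_2$ along
$\z$.
\end{proof}

Let $U = \Spec(R)$ be an affine open of $A$, and write $\q^{-1}(U) = \Spec(B)$.
Then $\q$ and $\z$ give an inclusion $R \subseteq B$ and a retraction
$\pi: B \to R$. Since $\T(\q) \circ \lambda = 0_A \circ \q$, the map $\lambda$
sends $S$-points over $U$ to $S[\e]$-points over $U$. Its value at the point $1_B$
is therefore a ring morphism $\lambda^\sharp: B \to B[\e]$, and naturality gives
\begin{equation}\label{eq:sharp}
\lambda(x) = x[\e] \circ \lambda^\sharp \qquad
\text{for every ring morphism } x: B \to S.
\end{equation}
Evaluated at $1_B$, the first equation of [DB.2], the first equation of [DB.3], and
[DB.4] become
\[ \lambda^\sharp(r) = r, \qquad \p \circ \lambda^\sharp = \pi, \qquad
\ell \circ \lambda^\sharp = \lambda^\sharp[\e'] \circ \lambda^\sharp. \]
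So $\lambda^\sharp$ is a lift on $(B,\pi)$. For $E = \V(M)$, the formula
$\lambda(a,v) = (a,\e v)$ shows that it is the standard lift on $\Sym_R(M(U))$.

Similarly, suppose that $f: E \to E'$ is a map over $g: A \to A'$ and is given over
affine opens by $f^\sharp: B' \to B$. At $1_B$, the equation
$\T(f) \circ \lambda = \lambda' \circ f$ becomes
$\lambda^\sharp \circ f^\sharp = f^\sharp[\e] \circ \lambda'^\sharp$. Thus $(f,g)$
is a differential bundle morphism exactly when each $f^\sharp$ preserves lifts.

\subsection{From Differential Bundles to Modules}

\begin{proposition}\label{prop:scheme}
Every differential bundle $\q: E \to A$ in $\SCH$ is isomorphic over $A$ to $\V(L)$
for a quasicoherent sheaf $L$ on $A$.
\end{proposition}
\begin{proof}
We first show that $B = \Sym_R(\Lin(B))$, in the notation above. Let $a: R \to S$
be an $R$-algebra and $v: \Lin(B) \to S$ an $R$-linear map. They define a ring
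morphism
\[ h: R + \Lin(B)\e \to S[\e], \qquad h(r + m\e) = a(r) + v(m)\e. \]
By Lemma \ref{lem:image}, we can form $t = h \circ \lambda^\sharp: B \to S[\e]$,
which is an $S$-point of $\T(E)$. It restricts to $a$ on $R$ and reduces to
$a \circ \pi$ modulo $\e$. These are the two hypotheses of Lemma
\ref{lem:univ}(ii). So, by (\ref{eq:sharp}), there is a unique ring morphism
$x: B \to S$ with
\[ x[\e] \circ \lambda^\sharp = h \circ \lambda^\sharp. \]
The image of $\lambda^\sharp$ is all of $R + \Lin(B)\e$, so this equation says
exactly that $x$ restricts to $a$ on $R$ and to $v$ on $\Lin(B)$. This is the
universal property of the symmetric algebra.

The maps $\lambda^\sharp$ commute with restriction to smaller affine opens, and so
define an $\mathcal{O}_A$-linear map $\q_*\mathcal{O}_E \to (\q_*\mathcal{O}_E)[\e]$
of quasicoherent sheaves. Let $L$ be the kernel of
$b \mapsto \lambda^\sharp(b) - b\e$. It is quasicoherent, and $L(U) = \Lin(B)$. We
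have just seen that $\Sym(L) \to \q_*\mathcal{O}_E$ is an isomorphism on each $U$.
It preserves lifts, because both lifts fix $R$ and multiply $\Lin(B)$ by $\e$.
Taking relative $\Spec$ gives $E \cong \V(L)$.
\end{proof}

\subsection{Equivalence}

\begin{theorem}\label{thm:scheme}
The functor $\V$ gives equivalences of categories
\[ \QCOH^{op} \simeq \DBUN[\SCH] \qquad \text{and} \qquad
\QCOH_A^{op} \simeq \DBUN[\SCH]_A \ \text{ for every scheme } A. \]
\end{theorem}
\begin{proof}
Fix $(A,M)$, $(A',M')$, and $g: A \to A'$. By the universal properties of $\Spec$
and $\Sym$, scheme morphisms $f: \V(M) \to \V(M')$ over $g$ correspond bijectively
to $\mathcal{O}_A$-linear maps $\varphi: g^*M' \to \Sym(M)$. Cover $A$ by affine
opens that $g$ maps into affine opens of $A'$. Applied over each of them, Lemma
\ref{lem:maps} shows that $(f,g)$ is a differential bundle morphism exactly when
$\varphi$ lands in $M$, and in that case $(f,g) = \V(g,\varphi)$. So $\V$ is fully
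faithful, and it is essentially surjective by Proposition \ref{prop:scheme}. As for
rings, the equivalence restricts to each base.
\end{proof}

\begin{corollary}\label{cor:affine}
The functor $\V$ gives equivalences of categories
\[ \MOD^{op} \simeq \DBUN[\CRING^{op}] \qquad \text{and} \qquad
\MOD_R^{op} \simeq \DBUN[\CRING^{op}]_{\Spec(R)} \ \text{ for every ring } R. \]
\end{corollary}
\begin{proof}
By Lemma \ref{lem:affine}, a differential bundle over an affine scheme has affine
total space. Since affine schemes are closed under $\T$ and pullbacks,
$\DBUN[\CRING^{op}]$ is the full subcategory of $\DBUN[\SCH]$ on the bundles with
affine base. Now restrict Theorem \ref{thm:scheme}.
\end{proof}

\begin{remark}
Each $\V(M)$ has negatives $(a,v) \mapsto (a,-v)$, so every differential bundle in
these three categories has negatives. The equivalences therefore hold equally for
differential bundles with negatives. Over the terminal object, they show that the
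zero ring is the only differential object of $\CRING$, and that the differential
objects of $\CRING^{op}$ form the opposite of the category of Abelian groups.
\end{remark}

\begin{remark}\label{rem:dual}
Cruttwell and Lemay comment that they know of no general reason connecting their
results for $\CRING$ and $\CRING^{op}$ \cite[Section 4]{CL}. The proof above
supplies a direct connection for this pair of categories. Both kinds of bundle are
rings with a lift, with the roles of $\q$ and $\z$ exchanged. The resulting
equivalence $\DBUN[\CRING^{op}]^{op} \simeq \DBUN[\CRING]$ sends $\Sym_R(M)$ to
$R \ltimes M$, so it replaces a ring by the image of its lift.
\end{remark}

\section{Future Work}\label{sec:future}

Remark \ref{rem:dual} suggests two questions, which we leave open:
\begin{itemize}
\item When $\T$ has a left adjoint that makes $\X^{op}$ a tangent category, which
hypotheses ensure that taking the image of the lift gives an equivalence
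$\DBUN[\X^{op}]^{op} \simeq \DBUN[\X]$? Schwarz \cite{Sch} raises a related
question for differential objects.
\item The calculation in Lemma \ref{lem:image} does not use commutativity. Does it
lead to a similarly direct proof of Lanfranchi's classification \cite{Lan} for
algebras over an operad?
\end{itemize}

\end{document}
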